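# Model checking, satisfiability and validity in team logics with embedded dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependence, independence and inclusion logics arise by adding a database dependency, as an atom, to a logic with team semantics. Their complexity has so far been determined one atom at a time. This article classifies the logics given by all finite sets of embedded dependencies. Modal validity is always complete for PSPACE, NEXP, coNEXP or co2NEXP. Propositional validity is always complete for coNP, $\Sigma_2^p$, NEXP, coNEXP or $\Pi_2^{\mathrm{EXP}}$. We also classify modal satisfiability and prove P versus NP-complete dichotomies for model checking. The proofs rest on a structure theorem: a dependency either splits into polynomially many union closed classes or simulates functional dependence. In particular, validity is $\Pi_2^{\mathrm{EXP}}$-complete for propositional independence logic and co2NEXP-complete for modal independence logic.

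## 1 Introduction

In team semantics, introduced by Hodges [12], a formula is evaluated on a set of assignments or worlds. Such a set can be read as a database table, so every integrity constraint gives an atomic formula. Functional dependencies lead to dependence logic [19], embedded multivalued dependencies to independence logic [6], and inclusion dependencies to inclusion logic [3]. All three are *embedded dependencies*, the standard general class of constraints in database theory.

Hella, Kuusisto, Meier and Virtema [10] describe the programme of determining the complexity of reasoning in the propositional and modal versions of these logics. They settle model checking for inclusion logic, prove a coNEXP lower bound for its modal validity problem, and tabulate the open cases. Hannula [7] settled validity for modal dependence logic, and Lück [15] for modal logic with Boolean negation. Independence logic has remained open. Its propositional validity problem is known to be NEXP-hard and in $\Pi_2^{\mathrm{EXP}}=\mathrm{coNEXP}^{\mathrm{NP}}$ [9]. Its modal validity problem is $\Pi_2^{\mathrm{EXP}}$-hard [7], and we know of no published elementary upper bound.

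This paper treats all embedded dependencies at once. Roughly, a dependency is *tame* if copies of a relation satisfying it can be united freely once boundedly many elements are held fixed. Otherwise it is *wild*. We show that tame dependencies admit fixed point algorithms like that of inclusion logic. We then show that every wild dependency simulates functional dependence with polynomial overhead, so there is no intermediate behaviour.

For a finite set $\mathcal D$ of dependencies, this gives the following results.

- Validity has the complexity shown in Table 1 (Theorems 16 and 26).
- Modal satisfiability is complete for PSPACE, EXP or NEXP (Theorem 22).
- Model checking is in P if $\mathcal D$ is union closed, and NP-complete otherwise (Theorem 20).
- In first-order logic with atoms from $\mathcal D$, data complexity is in P if $\mathcal D$ is tame. If $\mathcal D$ is wild, some sentence defines an NP-complete problem (Corollary 21).

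Both open problems on independence logic are thereby solved, and the answers also hold under strict semantics (Corollary 27). Thus modal independence logic, which has the same satisfiability and model checking complexity as modal dependence logic [13], has a provably harder validity problem.

| $\mathcal D$ | Example | Propositional validity | Modal validity |
|---|---|---|---|
| tame, downward closed | constancy | $\Sigma_2^p$ † | PSPACE |
| union closed and coarse | $Rxy\to\exists z\,Rzz$ | coNP | PSPACE |
| every other tame set | inclusion and constancy | coNEXP † | coNEXP |
| wild, downward closed | dependence | NEXP † | NEXP |
| wild, not downward closed | independence | $\Pi_2^{\mathrm{EXP}}$ † | co2NEXP |

*Table 1. All entries are completeness results. Entries marked † drop to coNP if $\mathcal D$ is pointwise. The terms are explained in Definition 2.*

## 2 Propositional logics with team semantics

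A *team* is a set of Boolean assignments with a common domain. Formulae of PL are built from literals by $\land$ and $\lor$. A team $X$ satisfies a literal if all its members do, and conjunction is as usual. Further, $X\models\varphi\lor\psi$ if $X=Y\cup Z$ with $Y\models\varphi$ and $Z\models\psi$. This is the standard *lax* semantics. Strict semantics appears only in Section 6.4.

Classical formulae are *flat*: they hold in a team iff they hold in each member. For classical $\alpha$ we write $[\alpha]\varphi$ for $\neg\alpha\lor(\alpha\land\varphi)$. This says that the members satisfying $\alpha$ form a team satisfying $\varphi$.

A *relation* is a finite set $R$ of $k$-tuples, and $\operatorname{dom}R$ is the set of their entries.

**Definition 1.** A *rule*, or embedded dependency, is a sentence $\forall\bar x\,(B\to\exists\bar y\,H)$ in one $k$-ary relation symbol. The body $B$ is a nonempty conjunction of relational atoms whose variables are $\bar x$. The head $H$ is a conjunction of relational atoms, an equality between variables of $\bar x$, or falsum. A *dependency* is the class $K$ of all relations satisfying a given finite set of rules.

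Throughout, $m\ge2$ bounds the number of variables and the number of atoms in each rule. A *violation* in $R$ is a homomorphism from a body $B$ to $R$ with no extension satisfying $H$. A subrelation $S$ is a *retract* of $R$ if some homomorphism $R\to S$ fixes $\operatorname{dom}S$ pointwise. Every dependency contains $\emptyset$ and is closed under isomorphisms, retracts and direct powers.

Fix a finite set $\mathcal D$ of dependencies. The logic $\mathrm{PL}(\mathcal D)$ has the additional atoms $K(\bar p_1;\dots;\bar p_k)$, where $K\in\mathcal D$ and the $\bar p_i$ are tuples of proposition symbols of any length. The *value* of this atom at an assignment $s$ is the tuple of bit strings $(s(\bar p_1),\dots,s(\bar p_k))$. A team satisfies the atom if its set of values belongs to $K$.

A formula is *valid* if every team satisfies it, and *satisfiable* if some nonempty team does. We write VAL and SAT for these problems, and MC for model checking with the formula as part of the input. Reductions are polynomial-time many-one reductions.

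We need three notions relative to a set $C$ of elements. A *$C$-copy* of $R$ is its image under an injection on $C\cup\operatorname{dom}R$ that fixes $C$ pointwise. An *amalgam over $C$* of one or more relations is a union of $C$-copies of them whose domains are disjoint outside $C$. For two relations we write $S\sqcup_C R$. The *type* of a tuple over $C$ records the equalities among its entries and between its entries and elements of $C$.

**Definition 2.** Let $K$ be a dependency. A set $C\subseteq\operatorname{dom}R$ is a *base* of $R$ if every finite union of $C$-copies of $R$ is in $K$. We call $K$

- *tame* if, for some constant $c$, every $R\in K$ has a base of size at most $c$, and *wild* otherwise;
- *bounded* if, for some constant $c$, every $R\in K$ has a subrelation $A$ with $|A|\le c$ such that $K$ contains every $S\supseteq A$ whose types over $\operatorname{dom}A$ are all realised in $R$;
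- *coarse* if membership in $K$ depends only on the set of realised types over $\emptyset$;
- *pointwise* if it contains every relation all of whose one-tuple subrelations are in $K$.

*Downward closed* and *union closed* mean closed under subrelations and binary unions, respectively. A set $\mathcal D$ is wild if some member is. It has one of the other properties if all its members do.

Union closed dependencies are pointwise, and they are tame with base $\emptyset$. Bounded dependencies are tame with base $\operatorname{dom}A$. A tame downward closed dependency is bounded: choose $A$ so that $\operatorname{dom}A$ contains a base $C$, and note that each relevant $S$ lies inside a union of $C$-copies of $R$.

**Example 3.** The constancy atom $\mathrm{const}(\bar p)$ is given by $Rx\land Ry\to x=y$ and is bounded. The inclusion atom $\bar p\subseteq\bar q$ is given by $Rxy\to\exists z\,Rzx$. It is union closed, but long directed cycles show that it is neither bounded nor coarse. The dependence atom $\mathrm{dep}(\bar p,q)$ is given by $Rxy\land Rxz\to y=z$ and is wild and downward closed.

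The pure independence atom $\bar p\perp\bar q$ is given by $Rxy\land Rx'y'\to Rxy'$. It is neither downward closed nor pointwise. It is also wild: if $V,V'$ are disjoint sets larger than $C$, then the amalgam over $C$ of two copies of $V\times V'$ is not a product. Adding a constant column gives the same conclusions for conditional independence.

We also use two auxiliary atoms, both true in the empty team. In a nonempty team, $\triangledown p$ says that some member satisfies $p$. The *overlap* atom $\bar p\bowtie\bar q$ says that $s(\bar p)=t(\bar q)$ for some members $s,t$.

## 3 The structure of embedded dependencies

**Definition 4.** A dependency $K$ *simulates* a family of atoms if each value $s$ of the arguments can be given relations $L(s)\subseteq U(s)$ with the following properties. Their elements are bit strings of polynomial length, and membership is decidable in polynomial time. Moreover, a nonempty team $X$ satisfies the atom iff some $S\in K$ satisfies
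$$\bigcup_{s\in X}L(s)\subseteq S\subseteq\bigcup_{s\in X}U(s).$$
We denote the two unions by $L(X)$ and $U(X)$.

**Lemma 5.** *If $K$ is not union closed, it simulates $\mathrm{const}(p)$. If $K$ is not downward closed, it simulates $\triangledown p$.*

*Proof.* Put $L(b)=U(b)=R_b$ for $b\in\{0,1\}$. In the first case choose $R_0,R_1\in K$ with $R_0\cup R_1\notin K$. In the second choose $R_0\subseteq R_1$ with $R_0\notin K$ and $R_1\in K$. ∎

### 3.1 Wild dependencies simulate functional dependence

We say that $K$ *has selectors* if for every $n$ there are a relation $U$ and subrelations $L(i,b)$, for $i\in\{0,1\}^n$ and $b\in\{0,1\}$, such that:

- **(S1)** For each $f\colon\{0,1\}^n\to\{0,1\}$, some $S\in K$ satisfies $\bigcup_iL(i,f(i))\subseteq S\subseteq U$.
- **(S2)** There are no $i$ and $S\in K$ with $L(i,0)\cup L(i,1)\subseteq S\subseteq U$.
- **(S3)** Elements have names of length polynomial in $n$, and $U$ is decidable in polynomial time. The sets $L(i,b)$ have bounded size and are computable in polynomial time.

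Selectors give a simulation of $\mathrm{dep}(\bar p,q)$.

We shall obtain them by doubling parts of a relation. Let $(P_i)_{i\in I}$ be a finite family of subsets of $\operatorname{dom}R$. For $f\subseteq I$, let $R_f$ be the copy of $R$ under
$$u\mapsto(u,\{i\in f\mid u\in P_i\}),$$
and put $R[P_i:i\in I]=\bigcup_{f\subseteq I}R_f$.

For a single set $P$, the relation $R[P]$ consists of two copies of $R$ that share the elements outside $P$. We write its elements as $(u,0)$ and, for $u\in P$, $(u,1)$. Up to isomorphism, appending $P$ to a family amounts to doubling the set $\tilde P$ of all elements $(u,w)$ with $u\in P$. Call $P$ *bad in $R$* if $R[P]\notin K$.

**Lemma 6.** *If members of $K$ have arbitrarily many pairwise disjoint bad sets, then $K$ has selectors.*

*Proof.* The idea is to take a power of one relation with many disjoint bad sets. An error-correcting code then yields exponentially many bad sets with bounded overlap.

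*Choice of the relation.* A violation $\tilde h$ in $R[P]$ projects to a homomorphism $h\colon B\to R$. Give a body variable $x$ the colour $*$ if $h(x)\notin P$. Otherwise give it the colour $b$ for which $\tilde h(x)=(h(x),b)$. No atom of $B$ contains both colours $0$ and $1$.

Fix a power of two $q\ge4m^2$. We can choose $R\in K$ with disjoint bad sets $P_1,\dots,P_q$ and violations $\tilde h_1,\dots,\tilde h_q$ such that

1. all $\tilde h_\ell$ belong to the same rule and induce the same colouring;
2. the image of $h_\ell$ avoids $P_{\ell'}$ whenever $\ell'\ne\ell$.

The first condition is obtained by the pigeonhole principle. For the second, draw an arc from $\ell$ to $\ell'\ne\ell$ if the image of $h_\ell$ meets $P_{\ell'}$. Out-degrees are at most $m$. Hence the graph is $(2m+1)$-colourable and has a large independent set.

*The code.* For $i\in\{0,1\}^n$ we need words $\gamma_i\in\{1,\dots,q\}^d$, with $d$ polynomial in $n$, such that distinct words agree in at most $2d/q\le d/(2m^2)$ positions. A standard construction suffices. Read $i$ as a polynomial of degree less than $n$ over the smallest field of characteristic two with at least $(n+1)q$ elements. Positions are pairs $(a,b)$ of field elements, and the symbol at $(a,b)$ consists of the first $\log_2q$ bits of $b\cdot i(a)$. Two distinct polynomials agree for at most a fraction $1/q$ of all $a$. For every other $a$, the symbols agree for a fraction $1/q$ of all $b$.

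*The construction.* Let $M=R^d\in K$, and define
$$g_i(x)=\big(h_{\gamma_i(j)}(x)\big)_{j\le d},\qquad Q_i=\{u\in\operatorname{dom}M\mid u_j\in P_{\gamma_i(j)}\text{ for at least }d/m\text{ positions }j\}.$$

Each $u$ lies in fewer than $2m$ sets $Q_i$. Indeed, the $P_\ell$ are disjoint, so a position counts for two indices only if their code words agree there. Thus $2m$ indices would require at least $2d-\binom{2m}2\frac d{2m^2}>d$ positions.

By condition 2, $g_i(x)$ lies in no set $Q_{i'}$ if $x$ has colour $*$. Otherwise it lies in $Q_i$ only, by the agreement bound.

Put $U=M[Q_i:i\in\{0,1\}^n]$. Let $\hat g_i(x)$ be $(g_i(x),\{i\})$ if $x$ has colour $1$, and $(g_i(x),\emptyset)$ otherwise. Let $L(i,b)$ be the image under $\hat g_i$ of those atoms of $B$ that have no variable of colour $1-b$.

Identify $f$ with $f^{-1}(1)$. Then $L(i,f(i))\subseteq M_f$ for all $i$, and $M_f\in K$. This proves (S1). In an element $(u,w)$ of $U$ we have $|w|<2m$. A tuple $((u^1,w^1),\dots,(u^k,w^k))$ lies in $U$ iff it lies in $M_f$ for $f=w^1\cup\dots\cup w^k$. This proves (S3).

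*Verification of (S2).* Since $\hat g_i(B)=L(i,0)\cup L(i,1)$, it suffices to show that $\hat g_i$ is a violation in $U$. Suppose that an extension $y\mapsto(u^y,w^y)$ of it satisfies $H$.

Each variable $y$ with $u^y\notin Q_i$ has fewer than $d/m$ positions $j$ with $u^y_j\in P_{\gamma_i(j)}$. There are at most $m$ variables. So there is a position $j$ such that, for $\ell=\gamma_i(j)$ and all $y$,
$$u^y_j\in P_\ell\ \Longrightarrow\ u^y\in Q_i.\tag{1}$$
Send $y$ to $(u^y_j,1)$ if $u^y_j\in P_\ell$ and $i\in w^y$, and to $(u^y_j,0)$ otherwise. This map extends $\tilde h_\ell$ and preserves equalities.

Consider a relational atom of $H$. It was mapped into some $M_f$. By (1), each of its variables with $u_j^y\in P_\ell$ has $i\in w^y$ iff $i\in f$. So the new map sends the atom into one of the two copies forming $R[P_\ell]$. It therefore satisfies $H$, although $\tilde h_\ell$ is a violation. ∎

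**Lemma 7.** *Suppose that no member of $K$ has $N$ pairwise disjoint bad sets. Then every $R\in K$ has a set $C\subseteq\operatorname{dom}R$ with $|C|\le mN$ such that all amalgams of copies of $R$ over $C$ are in $K$.*

*Proof.* Call $P\subseteq\operatorname{dom}R$ *small* if $|P|\le m$. Build a family of small sets greedily. Append a small set whenever it occurs fewer than $m$ times so far and the resulting doubling of $R$ is still in $K$. The process ends with some $R^*=R[P_i:i\in I]\in K$.

Call a small set *unfinished* if it occurs fewer than $m$ times. If $P$ is unfinished, then $\tilde P$ is bad in $R^*$. Hence unfinished sets are nonempty, and there are no $N$ pairwise disjoint ones. Let $C$ be the union of a maximal disjoint family of unfinished sets. Then $|C|\le mN$, and every small $P$ disjoint from $C$ occurs $m$ times. Name its occurrences $(P,1),\dots,(P,m)$, and put
$$f_j=\{(P,j)\mid P\text{ small},\ P\cap C=\emptyset\}.$$

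Let $X$ be an amalgam of copies of $R$ over $C$, and let $h\colon B\to X$ be a homomorphism. Assign each atom of $B$ to a copy containing its image. Number these copies $1,\dots,r$, where $r\le m$. Identifying copy $j$ with $R_{f_j}$ turns $h$ into a homomorphism $B\to R^*$. It is well defined because every $R_{f_j}$ represents $u\in C$ by $(u,\emptyset)$. As $R^*\in K$, it has an extension $y\mapsto(u^y,w^y)$ satisfying $H$.

Let $P$ consist of the elements $u^y\notin C$, where $y$ ranges over all variables of the rule. This set is small and disjoint from $C$. Define a map into $X$ as follows. If $u^y\in C$, send $y$ to $u^y$. Otherwise let $J(y)=\{j\mid(P,j)\in w^y\}$. Send $y$ to copy $j$ of $u^y$ if $J(y)=\{j\}$ with $j\le r$, and to copy $1$ of $u^y$ in all other cases.

This map extends $h$ and preserves equalities. If an atom of $H$ was mapped into $R_f$, all its variables with $u^y\notin C$ have the same set $J(y)=\{j\mid(P,j)\in f\}$. So the atom is sent into a single copy of $R$. Hence $H$ is satisfied in $X$, and $X\in K$. ∎

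**Lemma 8.** *Suppose that all amalgams of copies of $R$ over $C\subseteq\operatorname{dom}R$ are in $K$, but $C$ is not a base of $R$. Then $K$ has selectors.*

*Proof.* Let $\mathcal A_j$ consist of the amalgams over $C$ of relations each of which is a union of between $1$ and $j$ $C$-copies of $R$. By assumption, there are $j\ge1$ with $\mathcal A_j\subseteq K$ and some $X\in\mathcal A_{j+1}\setminus K$. Splitting each component gives $X=X_0\cup X_1$ with $X_0,X_1\in\mathcal A_j$.

Let $U$ be an amalgam over $C$ of copies $X^i$ of $X$, for $i\in\{0,1\}^n$. Let $L(i,b)$ be the copy of $X_b$ in $X^i$. Then $\bigcup_iL(i,f(i))\in\mathcal A_j$, which gives (S1). If $X^i\subseteq S\subseteq U$, then $X^i$ is a retract of $S$, which gives (S2). Condition (S3) is clear. ∎

Combining the three lemmas gives the structure theorem.

**Theorem 9.** *Every wild dependency has selectors, and so simulates dependence atoms.*

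*Proof.* If Lemma 6 does not apply, Lemma 7 gives a set $C$ of uniformly bounded size for each $R\in K$. As $K$ is wild, one of these sets is not a base. Apply Lemma 8. ∎

### 3.2 Tame dependencies split into few union closed classes

**Lemma 10.** *Let $K$ be tame and let $V$ be a finite set. The members of $K$ over $V$ form a union of polynomially many (in $|V|$) union closed classes containing $\emptyset$, called* pieces*. The pieces can be listed, and the largest subrelation of a given relation in a given piece can be computed, in polynomial time.*

*Proof.* Let $R\in K$ have a base $C$ of size at most $c$, listed as $\bar c$. For $t\in R$, let the formula $\theta_t(\bar x,\bar c)$ state two things. First, $\bar x$ has the type of $t$ over $C$. Second, $(\bar x,\bar c)$ satisfies every conjunctive query with at most $m$ atoms that $(t,\bar c)$ satisfies in $R$. Put $\theta=\bigvee_{t\in R}\theta_t$. Up to equivalence, only finitely many formulae $\theta$ arise from $K$.

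For each such $\theta$ and each tuple $\bar c$ of distinct elements of $V$, take as a piece the class of relations $S$ over $V$ in which every tuple satisfies $\theta(\bar x,\bar c)$. Every member of $K$ over $V$ lies in a piece. As $\theta$ is monotone in $S$, pieces are union closed. The largest subrelation in a piece is found by repeatedly deleting tuples that falsify $\theta$.

It remains to show that a member $S$ of a piece is in $K$. After renaming, the piece comes from a relation $R$ with base $C$ as above. Let $h\colon B\to S$. For each tuple $s\in h(B)$, choose $t\in R$ such that $\theta_t(s,\bar c)$ holds in $S$. Take a $C$-copy $R_s$ of $R$ that moves $t$ to $s$ and all other elements outside $C$ to fresh ones.

The union of the $R_s$ is in $K$, so an extension of $h$ satisfies $H$ there. If $H$ is an equality, we are done. Otherwise assign each atom of $H$ to a copy $R_s$ containing its image. The atoms assigned to $R_s$ form a conjunctive query about $(s,\bar c)$, which holds in $S$ by $\theta_t$. Different copies share no fresh elements. So the witnesses for these queries combine to satisfy $H$ in $S$. ∎

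**Lemma 11.** *Let $K$ be tame, and suppose that it does not simulate inclusion atoms.*

1. *If $C$ is a base of $R$ and all types of $S$ over $C$ are realised in $R$, then $S\sqcup_CR\in K$.*
2. *$K$ is bounded.*
3. *If $K$ is union closed and not coarse, it simulates overlap atoms.*

*Proof.* (1) First let $S\subseteq R$, and suppose that $S\sqcup_CR\notin K$. Take $C$-copies $R^*$ and $R^i$ of $R$, for $i\in\{0,1\}^n$, that are disjoint outside $C$. Let $S^i\subseteq R^i$ be the copy of $S$, and put
$$L(i,j)=U(i,j)=R^*\cup S^i\cup R^j.$$
If a nonempty team $X$ satisfies $\bar p\subseteq\bar q$, then $L(X)$ is a union of $C$-copies of $R$ and lies in $K$. Otherwise some value $i$ of $\bar p$ is not a value of $\bar q$, and $L(X)$ retracts onto $S^i\cup R^*\notin K$. So $K$ simulates inclusion, a contradiction.

Now let $S$ be arbitrary, and let $c$ be the tameness constant. Let $R'$ be the amalgam over $C$ of $R$ and of $c+1$ copies of each one-tuple subrelation of $R$. We have $R'\in K$: apply the first case to a large amalgam of copies of $R$, selecting one tuple from each copy, and then take a retract.

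Let $C'$ be a base of $R'$ with $|C'|\le c$. Each $t\in R$ has a copy $t'$, among its $c+1$ copies, that avoids $C'\setminus C$. Assume that $S$ and $R'$ share no elements outside $C$. For each $s\in S$, choose $t\in R$ of the same type over $C$, and take the $C'$-copy of $R'$ that moves $t'$ to $s$ and fixes everything else. The union of these copies with $R'$ is $R'\cup S$, which is therefore in $K$. It retracts onto $S\sqcup_CR$.

(2) Let $C$ be a base of $R$ with $|C|\le c$. Choose $A\subseteq R$ of bounded size such that $C\subseteq\operatorname{dom}A$ and $A$ satisfies every conjunctive query with at most $m$ atoms and parameters in $C$ that holds in $R$.

Let $S\supseteq A$ have only types over $\operatorname{dom}A$ that are realised in $R$. By (1), every homomorphism $B\to S$ extends to satisfy $H$ in $S\sqcup_CR$. The atoms of $H$ mapped outside $S$ form a conjunctive query with parameters in $C$. They can be mapped into $A$ instead. Thus $S\in K$.

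(3) Choose $R\in K$ and $S\notin K$ realising the same types over $\emptyset$. Let $\Delta$ be the disjoint sum of the individual tuples of $R$. Then $\Delta\notin K$. Otherwise (1) would give $S\sqcup_\emptyset\Delta\in K$, and this relation retracts onto $S$.

We can pass from $R$ to $\Delta$ by repeatedly taking an element that occurs in several tuples and renaming it in one of them. At some step we pass from $A\in K$ to $A'\notin K$. Here $A$ arises from $A'$ by identifying elements $a_0,a_1$ that share no tuple.

Let $A'_{i,b}$ be the copy of $A'$ in which $a_b$ is renamed to $i$ and every other element $u$ to $(i,u)$. Put $L(i,j)=U(i,j)=A'_{i,0}\cup A'_{j,1}$.

If a nonempty $X$ falsifies $\bar p\bowtie\bar q$, then $L(X)$ is a disjoint sum of copies of $A'$. It retracts onto one of them and so is not in $K$. Otherwise $L(X)$ contains some $A'_{i,0}\cup A'_{i,1}$, and hence a copy of $A$. All its types are realised in $A$, so $L(X)\sqcup_\emptyset A\in K$ by (1). This relation retracts onto $L(X)$. ∎

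## 4 Complexity of the propositional logics

### 4.1 Model checking without union closure is NP-hard

**Lemma 12.** *If $\mathcal D$ is not union closed, then $\mathrm{MC}(\mathrm{PL}(\mathcal D))$ is NP-hard.*

*Proof.* Choose $K\in\mathcal D$ and $R_0,R_1\in K$ with $R_0\cup R_1\notin K$. We reduce from 3SAT with three distinct variables per clause.

For a clause $v_1=b_1\lor v_2=b_2\lor v_3=b_3$, the team has one assignment for each $(t_1,t_2,t_3)\in R_{b_1}\times R_{b_2}\times R_{b_3}$. This assignment stores $t_j$ in symbols $\bar p_{v_j}$. It makes a symbol $o_v$ true exactly for $v\in\{v_1,v_2,v_3\}$. The formula is $\bigvee_v(o_v\land K(\bar p_v))$.

Given a satisfying valuation, send all assignments of each clause to the disjunct of one of its true literals. Every disjunct then has $R_0$, $R_1$ or $\emptyset$ as its set of values.

Conversely, consider a successful split. For each clause there is a $j$ such that the disjunct of $v_j$ receives all values in $R_{b_j}$. Otherwise the assignment made of three omitted values would be uncovered. No disjunct receives both all of $R_0$ and all of $R_1$. So the literals chosen in this way are consistent. ∎

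### 4.2 Complexity of validity

A simulation needs auxiliary tuples, which an arbitrary team need not contain. We first deal with this difficulty.

Let $\Omega$ be a set of bit strings of a given length, called *items*. A *test* consists of $K\in\mathcal D$, relations $L_0\subseteq U_0$, and a partial map $\lambda$ from items to tuples. A set $Y\subseteq\Omega$ *passes* the test if some $S\in K$ satisfies
$$L_0\cup\lambda(Y)\subseteq S\subseteq U_0\cup\lambda(Y).$$
A *test formula* is a disjunction of conjunctions of tests and flat conditions. It is valid if every subset of $\Omega$ satisfies it in team semantics. The sets $L_0$ are listed explicitly, and everything else is given by circuits.

If $\mathcal D$ is not pointwise, there are $K_0\in\mathcal D$ and $Z=\{t_1,\dots,t_e\}\notin K_0$, with $e\ge2$, such that all proper subrelations of $Z$ are in $K_0$. Write $[e]=\{1,\dots,e\}$. For a function $g$ from assignments to $[e]$, the atom $K_0(t_g)$ says that $g$ omits some value on the team. We write it as $\mathrm{omit}(g)$.

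**Lemma 13.** *If $\mathcal D$ is not pointwise, validity of test formulae reduces to $\mathrm{VAL}(\mathrm{PL}(\mathcal D))$.*

*Proof.* We may use conditions and arguments of atoms that are computed by circuits. To do so, add a symbol for each gate and prefix the formula by $[\Gamma]$, where $\Gamma$ says that the gate values are correct. In the same way we restrict attention to assignments that code an item or one of the following objects. Every occurrence $\beta$ of a test has its own

- *fixed helpers*, one *carrying* each tuple of $L_0$;
- *spares* $(c,a)\in[e]\times[e]^N$;
- *tokens*, numbered $3,\dots,e$.

Here $N$ is large enough for the strings $a$ to code all tuples of $U_0$. A spare carries the tuple coded by $a$ if this tuple is in $U_0$, and nothing otherwise. The spares with first component $c$ form *stock* $c$. An item $s$ carries $\lambda(s)$ for $\beta$ when this is defined. Order the occurrences of tests arbitrarily.

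The new formula is the disjunction of the following formulae.

(a) For each original disjunct there is a disjunct that admits only the items satisfying its flat conditions, and the fixed helpers and spares of its tests. Each test $\beta$ in it becomes
$$[\text{carries a tuple for }\beta]\,K(\text{the tuple carried})\ \land\ [\text{spare of }\beta]\,\mathrm{omit}(c).$$

(b) For each stock and each $j\le N$ there is the formula "belongs to this stock" $\land\ \mathrm{omit}(a_j)$. Together, these $N$ disjuncts can absorb exactly the proper subsets of the stock.

(c) For each $\beta$ there is a *switch*. It admits no spares or tokens of earlier tests, and it asserts $\mathrm{omit}(g_\beta)$. The function $g_\beta$ has value $2$ on the spares of $\beta$, value $j$ on token $j$ of $\beta$, and value $1$ on everything else.

Suppose that the test formula is valid, and let $X$ be a team. There are two cases.

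*Some test $\beta$ has no complete stock in $X$.* Send its spares to the disjuncts (b). Send the spares and tokens of earlier tests to their own switches, which then omit the value $1$. Send everything else to the switch of $\beta$, which omits the value $2$.

*Every test has a complete stock in $X$.* Split the items of $X$ according to the test formula. For each test, let $S$ witness that it is passed. Add to its disjunct its fixed helpers in $X$, and those spares of one complete stock that carry tuples of $S$. The tuples carried then form exactly $S$, and only one stock is used. Send all remaining spares and tokens to their own switches.

In both cases $X$ satisfies the new formula.

Conversely, suppose that the new formula is valid, and let $Y\subseteq\Omega$. Consider a successful split of the team consisting of $Y$ and all fixed helpers, spares and tokens. We show by induction along the order that the switch of $\beta$ receives nothing with $g_\beta=1$.

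No other switch receives a spare or token of $\beta$. For earlier switches this is the induction hypothesis, and later switches do not admit them. So all tokens of $\beta$ are in its switch. The disjunct (a) containing $\beta$ omits a whole stock, and the disjuncts (b) cannot absorb all of that stock. Hence the switch also receives a spare of $\beta$. It thus has the values $2,\dots,e$ and must omit $1$.

Consequently all items and fixed helpers are in disjuncts (a). The tuples carried there show that the induced split of $Y$ passes all tests. ∎

We use three kinds of tests. The empty set passes all of them.

*Constancy* of a bit $b$ among specified items. Take $K_0$, let $L_0=U_0=\{t_3,\dots,t_e\}$, and let $\lambda=t_{1+b}$ on those items.

*Occurrence* $\triangledown\alpha$, if some $K\in\mathcal D$ is not downward closed. Let $R_0$ be minimal among the relations outside $K$ that have a superset in $K$. Let $R_1\in K$ be a minimal such superset. Choose $r_0\in R_0$ and $r_1\in R_1\setminus R_0$. Put $L_0=R_0\setminus\{r_0\}$ and $U_0=R_1\setminus\{r_1\}$. Let $\lambda$ be $r_1$ on items satisfying $\alpha$, and $r_0$ on the others. The empty set passes with $S=L_0$. A set in which $\alpha$ occurs passes with $S=R_1$. Any other set would need $R_0\subseteq S\subsetneq R_1$, and so fails.

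*Weak dependence*, if $\mathcal D$ is wild. Take selectors from Theorem 9. The sets $L(i,b)$ are nonempty by (S1) and (S2). List each of them, with repetitions, by an index $z$ from a fixed finite set. For an item with data $(i,b,z)$, let $\lambda$ be tuple number $z$ of $L(i,b)$. Put $L_0=\emptyset$ and $U_0=U$. Then:

**(W)** The test is passed if $b$ is a function of $i$. If it is passed, then for each $i$ some pair $(b,z)$ does not occur with $i$.

When $i$ is the empty string, the constancy test also has property (W).

**Proposition 14** ([8, 16, 18]). *Consider sentences*
$$\forall f_1\dots f_r\ \exists f_{r+1}\dots f_l\ \forall\bar x\ \theta\big(\bar x,f_1(\bar x_1),\dots,f_l(\bar x_l)\big),\tag{2}$$
*where the $f_j$ range over Boolean functions, the $\bar x_j$ are subtuples of $\bar x$, and $\theta(\bar x,\bar y)$ is propositional. Their truth problem is $\Pi_2^{\mathrm{EXP}}$-complete. It is NEXP-complete for $r=0$, and $\Sigma_2^p$-complete if moreover all $\bar x_j$ are empty.*

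**Lemma 15.** *Suppose that $\mathcal D$ is not pointwise. Then $\mathrm{VAL}(\mathrm{PL}(\mathcal D))$ is $\Sigma_2^p$-hard. It is NEXP-hard if $\mathcal D$ is wild, coNEXP-hard if $\mathcal D$ is not downward closed, and $\Pi_2^{\mathrm{EXP}}$-hard if both conditions hold.*

*Proof.* By Lemma 13 it suffices to construct test formulae. Given (2), we use three sorts of items:

- one *anchor*;
- *queries* $(\bar x,\bar y,\bar z)$, whose $j$-th data are $(\bar x_j,y_j,z_j)$;
- for each $j\le r$, *$j$-entries*, whose $j$-th data are a triple $(i,b,z)$ with $i$ an argument of $f_j$. Such an entry stands for "$f_j(i)\ne b$".

The disjuncts are as follows.

- $D_0$ admits the queries satisfying $\theta(\bar x,\bar y)$.
- $D_j$, for $1\le j\le l$, admits queries and $j$-entries. It tests weak dependence on their $j$-th data.
- $E_j$, for $j\le r$, admits the anchor and $j$-entries. It tests that $i$ is constant on entries, and it tests $\triangledown(\text{entry with }b=0)$ and $\triangledown(\text{entry with }b=1)$.
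- $G$ tests that the bit "is the anchor" is constant.

Suppose that (2) is true, and let $Y$ be a set of items. If $Y$ lacks the anchor, $G$ takes all of $Y$. If $Y$ has the anchor and two $j$-entries with the same $i$ and different $b$, then $E_j$ takes these three items and $G$ takes the rest.

Otherwise choose $f_1,\dots,f_r$ in accordance with all entries in $Y$, and then choose $f_{r+1},\dots,f_l$ by (2). Give the anchor to $G$ and the $j$-entries to $D_j$. Give each query to some $D_j$ with $y_j\ne f_j(\bar x_j)$, or to $D_0$ if there is none. By (W), this split succeeds.

Suppose that (2) is false, as witnessed by $f_1,\dots,f_r$. Let $Y$ contain the anchor, all queries, and all $j$-entries $(i,1-f_j(i),z)$. In a successful split, every $E_j$ is empty. So $G$ takes the anchor, and hence nothing else.

By (W), for each $j$ and $i$ some pair $(g_j(i),\zeta_j(i))$ does not occur with $i$ in $D_j$. For $j\le r$, the entries force $g_j=f_j$. For every $\bar x$, the query with $y_j=g_j(\bar x_j)$ and $z_j=\zeta_j(\bar x_j)$ for all $j$ must be in $D_0$. So the functions $g_j$ satisfy $\theta$ everywhere, a contradiction.

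Occurrence tests are needed only if $r>0$, and wildness only if some $\bar x_j$ is nonempty. This gives three of the four bounds.

For coNEXP-hardness, let $r=0$. The items are now the anchor and the *rows* $(\bar x,\bar y)$ satisfying $\theta$. Keep $G$. For each variable $x$ of $\bar x$, add a disjunct that admits only rows and tests that $x$ is constant. Together, these disjuncts absorb exactly the sets of rows that miss some value of $\bar x$. For each $j$, let $E_j$ test that $\bar x_j$ is constant on rows, and test $\triangledown(\text{row with }y_j=b)$ for $b=0,1$.

As before, a set of items fails exactly when it contains the anchor, its rows realise all values of $\bar x$, and each $y_j$ is a function of $\bar x_j$ on them. Such a set exists iff (2) is true. ∎

Together with upper bounds from Section 6.3, we obtain the propositional classification.

**Theorem 16.** *If $\mathcal D$ is pointwise, $\mathrm{VAL}(\mathrm{PL}(\mathcal D))$ is coNP-complete. Otherwise it is complete for*

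1. *$\Sigma_2^p$, if $\mathcal D$ is tame and downward closed;*
2. *coNEXP, if $\mathcal D$ is tame and not downward closed;*
3. *NEXP, if $\mathcal D$ is wild and downward closed;*
4. *$\Pi_2^{\mathrm{EXP}}$, if $\mathcal D$ is wild and not downward closed.*

*Proof.* For pointwise $\mathcal D$, induction on formulae shows that a team satisfies a formula whenever all its singletons do. So only singletons need checking, and the problem is in coNP. Hardness is inherited from PL.

The other lower bounds are Lemma 15. For the upper bound in case 4, choose a team universally and then guess a subteam for each subformula. The upper bounds in cases 1–3 are in Lemma 23. ∎

## 5 Modal logics with team semantics

The logic $\mathrm{ML}(\mathcal D)$ adds $\Box$ and $\Diamond$. A team is now a set $T$ of worlds of a Kripke model. Literals, atoms and connectives are evaluated as before. We have $T\models\Box\varphi$ if the set of all successors of members of $T$ satisfies $\varphi$. We have $T\models\Diamond\varphi$ if $\varphi$ holds in some set of such successors that contains a successor of every member of $T$. Classical modal formulae are flat.

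In lower bounds we use an *extended language*. Its modality-free subformulae may contain propositional quantifiers, conditions and arguments computed by circuits, and all atoms simulated by members of $\mathcal D$. These subformulae are evaluated on the set of assignments realised in the team. The quantifier $\forall q$ gives each assignment both values of $q$. The quantifier $\exists q$ chooses a nonempty set of values for each assignment.

**Lemma 17.** *Validity and satisfiability for the extended language reduce to the same problems for $\mathrm{ML}(\mathcal D)$.*

*Proof.* A simulated atom with arguments $\bar p$ is equivalent to
$$\forall\bar z\,\big(\bar z\notin L(\bar p)\lor(\bar z\in U(\bar p)\land K(\bar z))\big).\tag{3}$$
Indeed, the values of $\bar z$ in the right disjunct always lie between $L(X)$ and $U(X)$. Conversely, any $S$ between these bounds is obtained by selecting the assignments with $\bar z\in S\cap U(\bar p)$. Circuits are eliminated by existentially quantifying their gates.

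It remains to remove the quantifiers. Take a fresh symbol $a$, and a fresh symbol $a_q$ for each quantified $q$. Obtain $\varphi^*$ from $\varphi$ by the replacements
$$\Box\psi\mapsto\Box[a]\psi,\quad\Diamond\psi\mapsto\Diamond(a\land\psi),\quad\forall q\,\psi\mapsto\Box[a_q]\psi,\quad\exists q\,\psi\mapsto\Diamond(a_q\land\psi).$$
Let the classical formula $\Gamma$ say the following of each world reachable within the modal depth of $\varphi^*$. For each quantified $q$, the world has $a_q$-successors with both values of $q$, and all its $a_q$-successors agree with it on the other symbols of $\varphi$.

On teams satisfying $\Gamma$, the formula $\varphi^*$ holds iff $\varphi$ holds after deleting all edges into worlds that falsify $a$. Conversely, every model can be extended to satisfy $\Gamma$. Mark its worlds with $a$, add one world marked $a_q$ for each assignment and each $q$, and add the required edges into the new worlds. Hence $\varphi$ is valid iff $[\Gamma]\varphi^*$ is, and satisfiable iff $\Gamma\land\varphi^*$ is. ∎

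For upper bounds, fix $\varphi\in\mathrm{ML}(\mathcal D)$ and a team $T$. Let $\alpha_1,\dots,\alpha_r$ be the occurrences of dependency atoms in $\varphi$, belonging to $K_1,\dots,K_r$. Put $\mathbf K=K_1\times\dots\times K_r$.

Let $S=(S_1,\dots,S_r)$ range over tuples of relations on the set $V$ of bit strings of length at most $|\varphi|$. For an occurrence $\psi$ of a subformula, let $\psi^S$ be the classical formula obtained by replacing each $\alpha_j$ with the condition "the value of $\alpha_j$ is in $S_j$".

A *play to $\psi$* assigns to each occurrence $\chi$ on the path from $\varphi$ to $\psi$ a world satisfying $\chi^S$. It starts in $T$, stays in the same world at $\land$ and $\lor$, and follows an edge at $\Box$ and $\Diamond$. Let $F(S)_j$ be the set of values of $\alpha_j$ at the ends of plays to $\alpha_j$. The operator $F$ is monotone, and $F(S)\subseteq S$ componentwise.

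**Lemma 18.**

1. *If $T\models\varphi$, there is $S\in\mathbf K$ with $F(S)=S$ and $T\models\varphi^S$.*
2. *If $T\models\varphi^S$ and $F(S)\in\mathbf K$, then $T\models\varphi$.*

*Proof.* (1) Choose teams $T_\psi$ witnessing $T\models\varphi$, and let $S_j$ be the set of values on $T_{\alpha_j}$. Induction from the leaves gives $T_\psi\models\psi^S$. Every world of $T_{\alpha_j}$ can be traced back through these teams to $T$. So $S\subseteq F(S)$.

(2) Let $T_\psi$ be the set of ends of plays to $\psi$. Then $T_\varphi=T$, and these teams satisfy the semantic clauses for literals, connectives and modalities. The values on $T_{\alpha_j}$ form $F(S)_j\in K_j$. ∎

Given union closed classes $K'_j\subseteq K_j$ containing $\emptyset$, we define their *run*. Start with the full relations on $V$. Repeatedly replace each $S_j$ by the largest subrelation of $F(S)_j$ in $K'_j$. The relations decrease to a limit $S^\infty$. The run *accepts* if $T\models\varphi^{S^\infty}$.

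**Lemma 19.** *The limit $S^\infty$ is the greatest fixed point of $F$ in $K'_1\times\dots\times K'_r$. If $\mathcal D$ is tame, then $T\models\varphi$ iff the run for some choice of pieces accepts. If $\mathcal D$ is union closed, the single run with $K'_j=K_j$ suffices.*

*Proof.* At the limit, $S^\infty\subseteq F(S^\infty)\subseteq S^\infty$. By monotonicity, a fixed point in the product is contained in every stage. The remaining claims follow from Lemmas 10 and 18. ∎

A *question* asks whether some world of $T$ satisfies a given classical formula. Whether $t\in F(S)_j$ is a question: along the path to $\alpha_j$, conjoin the formulae $\chi^S$, insert $\Diamond$ at each modal step, and require the value $t$ at the end. This formula has polynomial size if membership conditions count as single symbols. Whether $T\not\models\varphi^S$ is also a question. A run depends on the model only through the answers to such questions.

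## 6 Model checking, satisfiability and validity in modal team semantics

### 6.1 Complexity of model checking

**Theorem 20.** *$\mathrm{MC}(\mathrm{PL}(\mathcal D))$ and $\mathrm{MC}(\mathrm{ML}(\mathcal D))$ are in P if $\mathcal D$ is union closed, and NP-complete otherwise.*

*Proof.* Membership in NP follows by guessing a team for each subformula. Hardness is Lemma 12.

For union closed $\mathcal D$, use the single run of Lemma 19. After its first step, only values occurring in the model remain, so it has polynomially many steps. The operator $F$ is computed by classical model checking and reachability. The largest subrelation of a relation $X$ in $K_j$ is the union of its largest subrelations in the pieces over $\operatorname{dom}X$. Lemma 10 computes these in polynomial time. ∎

The same tools apply to the extension $\mathrm{FO}(\mathcal D)$ of first-order logic under lax team semantics.

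**Corollary 21.** *If $\mathcal D$ is tame, every formula of $\mathrm{FO}(\mathcal D)$ has data complexity in P. If $\mathcal D$ is wild, some sentence of $\mathrm{FO}(\mathcal D)$ defines an NP-complete problem.*

*Proof.* Fix a formula. The assignments into a finite structure form a Kripke model of polynomial size, with one accessibility relation for each variable. The quantifiers are its modalities. Lemmas 18 and 19 apply, with $V$ a set of tuples of elements of bounded length. For tame $\mathcal D$ there are polynomially many choices of pieces, and each run takes polynomial time. For arbitrary $\mathcal D$ the problem is in NP.

Selectors for a wild dependency can be written out in time $2^{O(n)}$. For Lemma 8 this is clear. In Lemma 6, use a code of length $d=O(n)$ with agreement at most $2d/q$. The greedy Gilbert–Varshamov construction finds one in time $2^{O(n)}$.

Given a CNF with $2^n$ variables, form a structure containing its clauses, its literals $\ell=(i,b)$, and the selector. By (S1) and (S2), the CNF is satisfiable iff the structure satisfies
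$$\forall c\,[\mathrm{Clause}(c)]\,\exists\ell\,\Big(\ell\in c\land\forall\bar z\,\big(\bar z\notin L(\ell)\lor(\bar z\in U\land K(\bar z))\big)\Big).\qquad∎$$

### 6.2 Complexity of satisfiability

Satisfiability of the classical formulae above can be decided in polynomial space by Ladner's algorithm [14], using the $S_j$ as lookup tables (see [7]). In particular, it can be decided in exponential time.

If $K$ is bounded, its members over $V$ are covered by *intervals* $\{S\mid A\subseteq S\subseteq\hat A\}\subseteq K$. Here $A$ has bounded size, and $\hat A$ consists of all tuples over $V$ of specified types over $\operatorname{dom}A$. Up to renaming there are finitely many such descriptions. So an interval can be guessed in polynomial time, and membership in $\hat A$ is expressed by a propositional formula of polynomial size.

**Theorem 22.** *$\mathrm{SAT}(\mathrm{ML}(\mathcal D))$ is PSPACE-complete if $\mathcal D$ is bounded, EXP-complete if $\mathcal D$ is tame but not bounded, and NEXP-complete if $\mathcal D$ is wild.*

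*Proof.* Satisfiability is PSPACE-hard for modal logic [14], EXP-hard for modal inclusion logic [11], and NEXP-hard for modal dependence logic [17]. These bounds transfer by Lemma 11, Theorem 9 and Lemma 17.

For the upper bounds, define $F$ in the disjoint union of all finite models, with $T$ the set of all worlds. Questions are then classical satisfiability tests.

If $\varphi$ is satisfiable, apply Lemma 18(1) in any model of it. This gives $S\in\mathbf K$ such that $\varphi^S$ is satisfiable and all tuples of $S$ are reached by plays. Hence $F(S)=S$ for the present operator too. Conversely, suppose that $\varphi^S$ is satisfiable and $F(S)\in\mathbf K$. By Lemma 18(2), the worlds satisfying $\varphi^S$ form a nonempty team satisfying $\varphi$.

In general, guess $S$ and check these conditions in exponential time. For tame $\mathcal D$, perform the exponentially many runs and test whether some $\varphi^{S^\infty}$ is satisfiable. For bounded $\mathcal D$, guess intervals and put $S_j=\hat A_j$. By monotonicity it suffices to check that $\varphi^S$ is satisfiable and that $A_j\subseteq F(S)_j$ for all $j$. This takes polynomial space. ∎

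### 6.3 Complexity of validity

**Lemma 23.** *$\mathrm{VAL}(\mathrm{ML}(\mathcal D))$ is in*

1. *co2NEXP for every $\mathcal D$;*
2. *coNEXP if $\mathcal D$ is tame;*
3. *NEXP if $\mathcal D$ is downward closed;*
4. *PSPACE if $\mathcal D$ is tame and downward closed, in which case $\mathrm{VAL}(\mathrm{PL}(\mathcal D))$ is in $\Sigma_2^p$;*
5. *PSPACE if $\mathcal D$ is union closed and coarse.*

*Proof.* We use the usual selection argument for modal logic. Suppose that $N$ questions each have at most $p\ge1$ modal operators and depth at most $d$. Keep one world of $T$ for each positive answer. Unravel to depth $d$, keeping at each node one witness for each true diamond subformula and each false box subformula. The resulting model has at most $(pN+1)^{d+1}$ worlds and gives the same answers.

(1) By Lemma 18, the truth of $\varphi$ is determined by the questions for all $S$. There are doubly exponentially many of them. So an invalid formula has a countermodel of doubly exponential size. Guess it and check it by trying all $S$.

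(2) There are exponentially many choices of pieces, and each run asks exponentially many questions. Apply selection to the questions asked in a countermodel. The resulting model has exponential size and the same runs, all of which reject. Guess it and perform the runs.

(3) By Lemma 18 and downward closure, $T\models\varphi$ iff $T\models\varphi^S$ for some $S\in\mathbf K$. Hence $\varphi$ is valid iff one of these formulae $\varphi^S$ is valid. Indeed, if none is, the disjoint union of their countermodels refutes $\varphi$. So guess $S$ and test the validity of $\varphi^S$.

(4) Here $\mathcal D$ is bounded, so in (3) it suffices to guess the upper ends $\hat A_j$ of intervals. Then $\varphi^S$ is an ordinary formula of polynomial size.

(5) Call a set of types over $\emptyset$ *admissible* for $K_j$ if it is the set of types of a member of $K_j$. Admissible sets are closed under unions. Modify the run as follows. Take the largest admissible subset of the types realised in $F(S)_j$, and let the next $S_j$ consist of all tuples of those types.

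Every fixed point of $F$ in $\mathbf K$ is contained in all stages. At the limit, $F(S)_j$ realises exactly the chosen admissible set, so $F(S)\in\mathbf K$ by coarseness. By Lemma 18, the modified run accepts iff $T\models\varphi$.

This run has $O(|\varphi|)$ steps. It asks polynomially many questions of polynomial size, since only the types of values matter. Guess the answers of a rejecting run. They are realised by some team iff each positively answered formula is satisfiable together with the negations of all negatively answered ones. This can be checked in polynomial space. ∎

**Lemma 24.** *Suppose that $\mathcal D$ is not downward closed, and not both union closed and coarse. Then $\mathrm{VAL}(\mathrm{ML}(\mathcal D))$ is coNEXP-hard.*

*Proof.* The atom $\bar p\bowtie\bar q$ is equivalent to each of
$$\exists\bar z\,\big(\mathrm{const}(\bar z)\land\triangledown(\bar z=\bar p)\land\triangledown(\bar z=\bar q)\big),\qquad\exists\bar z\,(\bar z\subseteq\bar p\land\bar z\subseteq\bar q).$$
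So it is available in the extended language: by Lemma 5 if $\mathcal D$ is not union closed, and by Lemma 11(3) otherwise.

We now follow the reduction of [10]. Take a sentence (2) with $r=0$ and $|\bar x|=n$. Let $\Gamma$ be the conjunction of $\Box^n\theta$ with the usual formula forcing a full binary assignment tree for $\bar x$. The formula
$$[\Gamma]\,\Box^n\bigvee_j\big((\bar x_j,y_j)\bowtie(\bar x_j,\neg y_j)\big)$$
fails exactly when the team reached at depth $n$ is nonempty and each $y_j$ is a function of $\bar x_j$ on it. This is possible iff (2) is true. ∎

**Lemma 25.** *If $\mathcal D$ is wild and not downward closed, then $\mathrm{VAL}(\mathrm{ML}(\mathcal D))$ is co2NEXP-hard.*

*Proof.* By Theorem 9 and Lemmas 5 and 17, we may use dep, const and $\triangledown$.

There is a finite set of tiles, with horizontal and vertical compatibility relations, for which the following problem is 2NEXP-hard ([1, Theorem 6.1.2], with padding). Given $n$ tiles, can the torus of side $2^{2^n}$ be tiled with these tiles at $(0,0),\dots,(n-1,0)$? We construct a formula that is valid iff there is no such tiling.

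*Positions and conflicts.* An *address* is a pair $a\in\{1,2\}\times\{0,\dots,2^n-1\}$. A position of the torus is a function $f$ from addresses to bits, listing the binary digits of its two coordinates.

A polynomial-time predicate $\Lambda$ *links* positions $f_0,f_1$ if there are a number $c<2^{n+1}$ and a function $g$ from addresses to bits such that
$$\Lambda\big(c,e,a,f_e(a),g(a)\big)\quad\text{holds for all }e\in\{0,1\}\text{ and all addresses }a.$$
We use the following predicates $\Lambda(c,e,a,b,z)$.

- *Equality* requires $b=z$.
- *Horizontal successor* requires $b=1-e$ at addresses $(1,j)$ with $j<c$, $b=e$ at $(1,c)$, and $b=z$ elsewhere. Values $c\ge2^n$ give the wrap-around.
- *Vertical successor* is defined in the same way with the second coordinate.
- *Initial position $j$*, for $j<n$, requires $b$ to be digit $a$ of the position $(j,0)$.

A *conflict* is a triple $(\Lambda,\tau_0,\tau_1)$ in which the tiles $\tau_0,\tau_1$ are forbidden at positions linked by $\Lambda$. In the four cases this means, respectively, that they are different, that they are horizontally incompatible, that they are vertically incompatible, or that $\tau_0$ is not the prescribed tile. There are polynomially many conflicts.

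*The formula.* We use a symbol for each tile, symbols $\bar a$ for an address, and symbols $b,e,h$. Worlds satisfying $h$ are called *anchors*. Let $\Gamma$ say that exactly one tile symbol holds, and that all successors agree with the current world on $e$ and $h$.

A world *covers* a position $f$ if $b=f(\bar a)$ holds at all its successors. Define
$$\mathrm{Miss}=\mathrm{const}(h)\lor\mathrm{const}(e)\lor\Diamond\,\mathrm{dep}(\bar a,b).$$
The last disjunct holds in a team iff there is a function $g$ such that every member has a successor with $b=g(\bar a)$. Equivalently, no member covers $1-g$. So Miss holds iff there are values of $h,e$ and a position that is covered by no member having these values.

For a conflict $\kappa=(\Lambda,\tau_0,\tau_1)$, put
$$\mathrm{Link}_\Lambda=\exists\bar c\,\exists z\,\big(\mathrm{const}(\bar c)\land\mathrm{dep}(\bar a,z)\land\Lambda(\bar c,e,\bar a,b,z)\big),$$
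$$\mathrm{Bad}_\kappa=\triangledown h\land\Big(\neg h\lor\big(\triangledown(\neg h\land\neg e\land\tau_0)\land\triangledown(\neg h\land e\land\tau_1)\land\Box(h\lor\mathrm{Link}_\Lambda)\big)\Big).$$
The required formula is
$$\varphi=[\Gamma]\Big(\mathrm{Miss}\lor\bigvee_\kappa\mathrm{Bad}_\kappa\Big).$$

*If there is no tiling, then $\varphi$ is valid.* Let $T$ satisfy $\Gamma$ but not Miss. Then $T$ contains an anchor. For every bit $e$ and position $f$, it also contains a non-anchor $w_{e,f}$ that has this value of $e$ and covers $f$. Let $\sigma_e(f)$ be its tile.

There are a conflict $\kappa=(\Lambda,\tau_0,\tau_1)$ and positions $f_0,f_1$ linked by $\Lambda$ such that $\sigma_0(f_0)=\tau_0$ and $\sigma_1(f_1)=\tau_1$. Otherwise $\sigma_0=\sigma_1$ would be a tiling.

Give all of $T$ to $\mathrm{Bad}_\kappa$. In its inner disjunction, send the anchors, $w_{0,f_0}$ and $w_{1,f_1}$ to the right, and all other worlds to the left. The successors of the right part that falsify $h$ are the successors of these two worlds. They satisfy $\mathrm{Link}_\Lambda$ when we choose the linking number $c$ and $z=g(\bar a)$.

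*If there is a tiling $\sigma$, then $\varphi$ is not valid.* Let $T$ have one world for each triple $(h,e,f)$. Give this world the tile $\sigma(f)$ and one successor for each address $a$, with $b=f(a)$ and the same values of $h,e$. Then $T$ satisfies $\Gamma$ and falsifies Miss.

Suppose that a nonempty subteam satisfies some $\mathrm{Bad}_\kappa$. It contains an anchor, so the right part of the inner disjunction is nonempty. That part therefore contains worlds $(0,0,f_0)$ and $(0,1,f_1)$ with tiles $\tau_0$ and $\tau_1$. All their successors belong to one team satisfying $\mathrm{Link}_\Lambda$. Thus $\Lambda$ links $f_0$ and $f_1$, which is impossible because $\sigma$ is a tiling.

So every $\mathrm{Bad}_\kappa$ must receive the empty team, and $T\not\models\varphi$. ∎

**Theorem 26.** *$\mathrm{VAL}(\mathrm{ML}(\mathcal D))$ is complete for*

1. *PSPACE, if $\mathcal D$ is tame and downward closed, or union closed and coarse;*
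2. *coNEXP, for every other tame $\mathcal D$;*
3. *NEXP, if $\mathcal D$ is wild and downward closed;*
4. *co2NEXP, if $\mathcal D$ is wild and not downward closed.*

*Proof.* The upper bounds are Lemma 23. PSPACE-hardness is inherited from modal logic. Cases 2 and 4 are Lemmas 24 and 25. For case 3, validity of propositional dependence logic is NEXP-hard [20], and this transfers by Theorem 9 and Lemma 17. ∎

### 6.4 Independence logic under lax and strict semantics

In *strict* semantics, a disjunction splits the team into disjoint parts, and $\Diamond$ selects exactly one successor for each world.

**Corollary 27.** *Validity is $\Pi_2^{\mathrm{EXP}}$-complete for propositional independence logic and co2NEXP-complete for modal independence logic. This holds for pure and for conditional independence atoms, under lax and under strict semantics.*

*Proof.* For lax semantics, apply Example 3 and Theorems 16 and 26.

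Strict satisfaction implies lax satisfaction, so the countermodels in our reductions remain countermodels. In the validity proofs of Lemmas 13, 15 and 25, and in (3), all splits can be taken disjoint and all existential choices are single-valued. So both lower bounds hold under strict semantics.

The propositional upper bound is unchanged. Teams over the symbols of the formula suffice, because assignments that agree on these symbols can always be sent to the same disjunct.

For the modal upper bound, call a family of plays *compatible* if any two of them that are in the same world at the same occurrence of $\lor$ or $\Diamond$ make the same move there. Then $T$ strictly satisfies $\varphi$ iff there is $S\in\mathbf K$ such that

- $T\models\varphi^S$, and
- some compatible family has, for each $j$ and $t\in S_j$, one play to $\alpha_j$ with value $t$.

For the forward direction, trace worlds back as in Lemma 18. For the converse, at each disjunction or diamond $\psi$, extend the moves of the plays to a choice of a successful move for every world satisfying $\psi^S$. These choices give a strict evaluation in which the values at $\alpha_j$ form exactly $S_j$.

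Given a countermodel, first layer it. Use worlds $(w,i)$, for $i$ up to the modal depth, with edges only from layer $i$ to layer $i+1$. This preserves strict truth for teams in layer $0$. Keep one member of $T$ falsifying $\varphi^S$ for each $S$ for which there is one. Then, layer by layer, keep witnesses for the modal subformulae of all $\varphi^S$.

The induced submodel has doubly exponential size and preserves each $\psi^S$ on the layer where it is evaluated. Its compatible families of plays are also compatible families in the layered model. Hence it is still a countermodel. Each relevant family has exponentially many plays, so all of them can be examined in doubly exponential time. ∎

## 7 Conclusion

We have determined the complexity of propositional validity, modal validity and modal satisfiability for every finite set of embedded dependencies. We have also located the boundary between P and NP-completeness for model checking. The central fact is that every dependency that is not tame simulates functional dependence. If downward closure fails as well, modal validity has the largest possible complexity. Independence atoms have both features, and they attain the maximum in the propositional case too.

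## 8 Related work and further research

Upper bounds for satisfiability and model checking with general atoms appear in [8, 13]. Galliani [4] studies which disjunctive embedded dependencies leave the expressive power of first-order sentences unchanged. Our bounded dependencies are a finite counterpart of the normal forms used in that line of work. The use of direct products for dependencies goes back to Fagin [2]. Lemma 10 adds parameters to an idea behind the myopic formulae of Galliani and Hella [5] and the characterisation of linear rules through unions [21].

Several techniques are adapted from earlier complexity proofs. Runs generalise the labelling algorithm of [10], and the singleton argument in Theorem 16 is from [9, 10]. The replacement of dependence atoms by tables, and the proof of Lemma 23(3), follow [7, 20]. Expressing a missing assignment by a disjunction of constancy atoms is from [9]. The disjuncts $D_j$ in Lemma 15 adapt the reduction of [20]. Lück [15] also encodes large numbers by the successors of worlds, in the presence of Boolean negation.

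Several questions remain. We have not classified propositional satisfiability, and we have treated strict semantics only for independence. Our conditions on dependencies are semantic, and we do not claim that they can be decided from the rules. Finally, Lemma 6 relies on closure under direct powers, so rules with disjunctive heads would need a different argument.

## References

1. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
2. R. Fagin. Horn clauses and database dependencies. *J. ACM* 29(4), 1982.
3. P. Galliani. Inclusion and exclusion dependencies in team semantics. *Ann. Pure Appl. Logic* 163(1), 2012.
4. P. Galliani. Strongly first order disjunctive embedded dependencies in team semantics. arXiv:2506.15367, 2025.
5. P. Galliani, L. Hella. Inclusion logic and fixed point logic. *Proc. CSL*, 2013.
6. E. Grädel, J. Väänänen. Dependence and independence. *Studia Logica* 101(2), 2013.
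7. M. Hannula. Validity and entailment in modal and propositional dependence logics. *Log. Methods Comput. Sci.* 15(2), 2019.
8. M. Hannula, J. Kontinen, M. Lück, J. Virtema. On quantified propositional logics and the exponential time hierarchy. *Proc. GandALF*, 2016.
9. M. Hannula, J. Kontinen, J. Virtema, H. Vollmer. Complexity of propositional logics in team semantics. *ACM Trans. Comput. Logic* 19(1), 2018.
10. L. Hella, A. Kuusisto, A. Meier, J. Virtema. Model checking and validity in propositional and modal inclusion logics. *J. Logic Comput.* 29(5), 2019. arXiv:1609.06951.
11. L. Hella, A. Kuusisto, A. Meier, H. Vollmer. Satisfiability of modal inclusion logic: lax and strict semantics. *ACM Trans. Comput. Logic* 21(1), 2019.
12. W. Hodges. Compositional semantics for a language of imperfect information. *Logic J. IGPL* 5(4), 1997.
13. J. Kontinen, J.-S. Müller, H. Schnoor, H. Vollmer. Modal independence logic. *J. Logic Comput.* 27(5), 2017.
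14. R. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM J. Comput.* 6(3), 1977.
15. M. Lück. Canonical models and the complexity of modal team logic. *Log. Methods Comput. Sci.* 15(2), 2019.
16. G. Peterson, J. Reif, S. Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. *Comput. Math. Appl.* 41(7–8), 2001.
17. M. Sevenster. Model-theoretic and computational properties of modal dependence logic. *J. Logic Comput.* 19(6), 2009.
18. L. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3(1), 1976.
19. J. Väänänen. *Dependence Logic*. Cambridge University Press, 2007.
20. J. Virtema. Complexity of validity for propositional dependence logics. *Inform. Comput.* 253, 2017.
21. H. Zhang, Y. Zhang, G. Jiang. Model-theoretic characterizations of existential rule languages. arXiv:2001.08688, 2020.
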